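\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\mo}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\su}{\mathrm{SU}_2}

\title[Ergodicity of the Johnson subgroup]{A short proof that the Johnson subgroup acts ergodically on $\su$-character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Funar and March\'e that the first Johnson subgroup of a closed surface of genus at least two is ergodic on the $\su$-character variety. The proof averages over the powers of two Dehn twists which have no non-trivial frequency in common. It extends to every non-central normal subgroup of the mapping class group.
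\end{abstract}

\maketitle

\section{Introduction and statements}

Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$, with fundamental group $\pi$ and mapping class group $\Mod(\Sigma)$. We write $\tau_\alpha$ for the Dehn twist along a simple closed curve $\alpha$, and we use the same letter for a curve and for an element of $\pi$ representing it. The group $\Mod(\Sigma)$ acts on the compact space
$$\mo=\operatorname{Hom}(\pi,\su)/\su$$
by $h\cdot[\rho]=[\rho\circ h_*^{-1}]$. Each $\gamma\in\pi$ defines a trace function $f_\gamma([\rho])=\tr\rho(\gamma)$.

The irreducible representations form a dense open subset of $\mo$. This subset is a connected real analytic manifold on which the trace functions are analytic, and it carries an invariant symplectic form of finite volume (see \cite{NS,Go1,GX1}). Normalizing the volume gives a $\Mod(\Sigma)$-invariant probability measure $\mu$ on $\mo$. Goldman proved in \cite{Go2} that $\Mod(\Sigma)$ is ergodic on $(\mo,\mu)$, and more generally on each product $(\mo^r,\mu^{\otimes r})$, which is the character variety for the group $\su^r$ (see also \cite{PX}).

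\begin{definition}
We denote by $\K(\Sigma)$ the first Johnson subgroup, that is, the group generated by the twists $\tau_\gamma$ with $\gamma$ separating. It is normal in $\Mod(\Sigma)$.
\end{definition}

Our purpose is to give a simple proof of the following result, conjectured by Goldman and established by Funar and March\'e in \cite{FM}.

\begin{theorem}\label{main}
For every $g\geq 2$, the action of $\K(\Sigma)$ on $(\mo,\mu)$ is ergodic.
\end{theorem}

The proof in \cite{FM} shows that the differentials of the trace functions of separating curves span the cotangent space on a connected open set of full measure. This requires the Goldman--Millson model of the singularity at the trivial representation, a fourth order expansion of the holonomy, and the Zariski density of $\mathrm{Sp}(2g,\Z)$. Ergodicity is then obtained from Hamiltonian flows, as in \cite{GX1}. None of these steps is needed here. Like \cite{FM}, we do use Goldman's theorem for the full mapping class group.

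Two later papers are closer to our approach. Bouilly \cite{B} gave a simpler argument for the Torelli group, which contains $\K(\Sigma)$, in genus $g\geq3$ (see also the account in \cite{MW}). For a bounding pair $(\alpha,\beta)$, the map $\tau_\alpha\tau_\beta^{-1}$ is an ergodic rotation on almost every torus swept out by the two commuting twist flows, so its invariant functions are invariant under $\tau_\alpha$. These maps, however, do not belong to $\K(\Sigma)$. March\'e and Wolff \cite{MW} allowed the curves to intersect, and used the fact that $\tau_\alpha^n\tau_{h(\alpha)}^{-n}$ lies in any normal subgroup containing $h$. Choosing $n$ by Diophantine approximation, they proved that almost every orbit of a non-central normal subgroup is dense, a property weaker than ergodicity.

We borrow these commutators from \cite{MW}, and from \cite{B} the idea of using independent rotation angles to reduce to Goldman's theorem. The new step is to average correlations over all $n$. For trace functions this amounts to summing geometric series, and since the twists preserve $\mu$ the result passes to all of $L^2$. The same method gives a stronger statement.

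\begin{theorem}\label{normal}
Let $\Gamma$ be a non-central normal subgroup of $\Mod(\Sigma)$. For every $r\geq1$, the diagonal action of $\Gamma$ on $(\mo^r,\mu^{\otimes r})$ is ergodic. In particular, $\Gamma$ is weakly mixing on $\mo$.
\end{theorem}

\begin{remark}
For $\Gamma=\K(\Sigma)$ this is the second theorem of \cite{FM}. The general case strengthens the theorem of \cite{MW} and appears to be new. It applies, for example, to every term of the Johnson filtration.
\end{remark}

In Section \ref{sec:indep} we exhibit two curves in the same $\K(\Sigma)$-orbit whose holonomies have independent eigenvalues. Section \ref{sec:average} contains the averaging argument, and Theorem \ref{main} is deduced in Section \ref{sec:erg}. Section \ref{sec:other}, which is not needed for Theorem \ref{main}, proves Theorem \ref{normal} and treats the iterated normal closures considered in \cite{FM}.

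\section{Curves with independent eigenvalues}\label{sec:indep}

Let $\T$ be the real vector space spanned by the trace functions. An analytic function on a connected manifold is either zero or almost everywhere non-zero. Hence:
\begin{equation}\label{null}
\text{if $f\in\T$ is not identically zero, then $\mu(\{f=0\})=0$.}
\end{equation}

\begin{definition}
For $x=[\rho]\in\mo$ and $\alpha\in\pi$, let $\Lambda_\alpha(x)\subset\mathrm U_1$ be the cyclic group generated by either eigenvalue of $\rho(\alpha)$. Two simple closed curves $\alpha,\beta$ are \emph{independent} if $\Lambda_\alpha(x)\cap\Lambda_\beta(x)=\{1\}$ for almost every $x$.
\end{definition}

If $z\neq1$ belongs to this intersection, then $f_{\alpha^k}(x)=z+z^{-1}=f_{\beta^l}(x)$ for some integers $k$ and $l\neq0$. By \eqref{null}, the curves are therefore independent as soon as
\begin{equation}\label{criterion}
f_{\alpha^k}-f_{\beta^l}\not\equiv0\qquad\text{for all $k,l\in\Z$ with $l\neq0$.}
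\end{equation}

\begin{proposition}\label{pair}
For every non-separating simple closed curve $\alpha$, there is $h\in\K(\Sigma)$ such that $\alpha$ and $\beta=h(\alpha)$ satisfy \eqref{criterion}, and so are independent.
\end{proposition}

\begin{proof}
Since $\Mod(\Sigma)$ normalizes $\K(\Sigma)$ and is transitive on non-separating curves, it suffices to treat one curve. Write $[a,b]=aba^{-1}b^{-1}$ and take the standard presentation
$$\pi=\langle a_1,b_1,\dots,a_g,b_g\mid [a_1,b_1]\cdots[a_g,b_g]=1\rangle.$$
Put $\alpha=b_1^{-1}a_2$. This product of two consecutive sides of the $4g$-gon is represented by a diagonal, hence by a simple closed curve. It is non-separating because its homology class is non-zero. Let $h$ be the Dehn twist along the separating curve $c=[a_1,b_1]$, in the direction which conjugates $a_1,b_1$ by $c$ and fixes the other generators. Then $\beta=cb_1^{-1}c^{-1}a_2$.

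Choose $A,B\in\su$ generating a free group of rank two. As $[A,B][B,A]=1$, there is a representation $\rho$ which sends $(a_1,b_1,a_2,b_2)$ to $(A,B,B,A)$ and the remaining generators to $1$. It satisfies
$$\rho(\alpha)=1,\qquad \rho(\beta)=ABA^{-1}B^{-1}AB^{-1}A^{-1}B.$$
The last word is reduced, so $\rho(\beta)$ has infinite order. Thus $\tr\rho(\alpha^k)=2\neq\tr\rho(\beta^l)$ whenever $l\neq0$.
\end{proof}

\section{Averages over the powers of two Dehn twists}\label{sec:average}

Let $L^2$ be the Hilbert space of real square integrable functions on $(\mo,\mu)$. The space $\T$ contains the constants, and it is an algebra because $f_\gamma f_\delta=f_{\gamma\delta}+f_{\gamma\delta^{-1}}$. It separates the points of $\mo$, since a unitary representation is determined up to conjugacy by its character. By the Stone--Weierstrass theorem, $\T$ is dense in $L^2$.

\begin{proposition}\label{average}
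If $\alpha$ and $\beta$ are independent, then for all $u,v\in L^2$
$$E_N(u,v):=\frac1N\sum_{n=0}^{N-1}\big\langle u\circ\tau_\alpha^{n+1}-u\circ\tau_\alpha^{n},\ v\circ\tau_\beta^{n}\big\rangle\ \xrightarrow[N\to\infty]{}\ 0.$$
\end{proposition}

We use the following lemma. It is an elementary form of Goldman's description of a twist as a rotation \cite{Go2}; compare also the Fourier expansions in \cite{CM}.

\begin{lemma}\label{frequencies}
Let $\alpha$ be a simple closed curve, $u\in\T$ and $x\in\mo$. The sequence $n\mapsto u(\tau_\alpha^nx)$ is a finite complex linear combination of sequences $n\mapsto z^n$ with $z\in\Lambda_\alpha(x)$.
\end{lemma}

\begin{proof}
We may assume that $u=f_\gamma$, with $\gamma$ transverse to $\alpha$. The loop $\tau_\alpha^{-n}(\gamma)$ is obtained from $\gamma$ by inserting $n$ turns around $\alpha$ at each crossing. Hence, for $x=[\rho]$,
$$u(\tau_\alpha^nx)=\tr\rho(\gamma_0\,\alpha^{\epsilon_1n}\,\gamma_1\cdots\alpha^{\epsilon_mn}\,\gamma_m),$$
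where the $\gamma_i\in\pi$ and the signs $\epsilon_i$ do not depend on $n$. Now expand this trace in a basis which diagonalizes $\rho(\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{average}]
The twists preserve $\mu$, so the bilinear forms $E_N$ satisfy $|E_N(u,v)|\leq2\|u\|\|v\|$ for all $N$. By density we may therefore assume that $u,v\in\T$.

Fix $x$ such that $\Lambda_\alpha(x)\cap\Lambda_\beta(x)=\{1\}$. By Lemma \ref{frequencies}, the sequence
$$\big(u(\tau_\alpha^{n+1}x)-u(\tau_\alpha^nx)\big)\,v(\tau_\beta^nx)$$
is a finite linear combination of sequences $(z-1)(zw)^n$ with $z\in\Lambda_\alpha(x)$ and $w\in\Lambda_\beta(x)$. If $zw=1$, then $z$ lies in both groups, so $z=1$ and the term vanishes. If $zw\neq1$, the geometric sums $\sum_{n=0}^{N-1}(zw)^n$ are bounded. The averages of the sequence thus tend to $0$ for almost every $x$. They are bounded by $2\|u\|_\infty\|v\|_\infty$, and dominated convergence gives $E_N(u,v)\to0$.
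\end{proof}

\section{Ergodicity of the Johnson subgroup}\label{sec:erg}

\begin{proposition}\label{invariance}
Let $\Gamma\subset\Mod(\Sigma)$ be a subgroup normalized by $\tau_\alpha$. Suppose that $\alpha$ and $\beta=h(\alpha)$ are independent for some $h\in\Gamma$. Then every $\Gamma$-invariant $u\in L^2$ is invariant under $\tau_\alpha$.
\end{proposition}

\begin{proof}
Since $\tau_\beta=h\tau_\alpha h^{-1}$, we have
$$\tau_\beta^n\tau_\alpha^{-n}=h\,(\tau_\alpha^nh^{-1}\tau_\alpha^{-n})\in\Gamma,$$
and hence $u\circ\tau_\beta^n=u\circ\tau_\alpha^n$ for all $n$. As $\tau_\alpha^n$ preserves $\mu$, all the terms in the sum defining $E_N(u,u)$ are equal, and
$$E_N(u,u)=\langle u\circ\tau_\alpha-u,\,u\rangle=-\tfrac12\|u\circ\tau_\alpha-u\|^2.$$
This number does not depend on $N$, so it is zero by Proposition \ref{average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u\in L^2$ be invariant under $\K(\Sigma)$. By Propositions \ref{pair} and \ref{invariance}, it is invariant under the Dehn twist along every non-separating curve. These twists generate $\Mod(\Sigma)$ (see \cite[Chapter 4]{Primer}), so $u$ is constant by Goldman's theorem.
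\end{proof}

\section{Other subgroups and weak mixing}\label{sec:other}

For other subgroups we replace the explicit computation of Proposition \ref{pair} by a theorem of Charles and March\'e \cite[Theorem 1.1]{CM}. It states that the products $f_{\gamma_1}\cdots f_{\gamma_m}$, indexed by the isotopy classes of multicurves $\gamma_1\cup\dots\cup\gamma_m$ in $\Sigma$, are linearly independent on $\mo$. Here $m\geq0$, and the $\gamma_i$ are disjoint essential simple closed curves, possibly parallel.

\begin{lemma}\label{allpairs}
Any two non-isotopic essential simple closed curves $\alpha,\beta$ satisfy \eqref{criterion}.
\end{lemma}

\begin{proof}
Taking parallel copies of $\alpha$ or of $\beta$, we see that the functions $1$, $f_\alpha^j$, $f_\beta^j$ $(j\geq1)$ are linearly independent. On the other hand, $f_{\alpha^k}$ is a polynomial in $f_\alpha$, and $f_{\beta^l}$ is a polynomial of degree $|l|\geq1$ in $f_\beta$.
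\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
As observed in \cite{MW}, some element of $\Gamma$ fails to commute with the twist along some non-separating curve, and therefore moves that curve. By normality, every non-separating curve $\alpha$ is moved by some $h\in\Gamma$. Then $\alpha$ and $\beta=h(\alpha)$ satisfy \eqref{criterion} by Lemma \ref{allpairs}. For $\Gamma=\K(\Sigma)$ one can use Proposition \ref{pair} instead.

For $x=(x_1,\dots,x_r)\in\mo^r$, put $\Lambda_\alpha(x)=\Lambda_\alpha(x_1)\cdots\Lambda_\alpha(x_r)$, and likewise for $\beta$. We claim that $\Lambda_\alpha(x)\cap\Lambda_\beta(x)=\{1\}$ almost everywhere. Let $\lambda,\nu:\mo\to\mathrm U_1$ be the eigenvalues of $\rho(\alpha)$ and $\rho(\beta)$ with non-negative imaginary part. A non-trivial element of the intersection gives one of the countably many relations
$$\prod_{j=1}^r\lambda(x_j)^{k_j}\nu(x_j)^{l_j}=1$$
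with integer exponents and some $l_j\neq0$. By Fubini's theorem, it suffices to show that $\{\lambda^k\nu^l=t\}$ is a null subset of $\mo$ for all $k$, all $l\neq0$ and all $t\in\mathrm U_1$. Put $s=t+t^{-1}$. Direct substitution shows that the function
$$F=f_{\alpha^k}^2+f_{\beta^l}^2-s\,f_{\alpha^k}f_{\beta^l}+s^2-4\ \in\T$$
vanishes on this subset. If $s\neq2$, then $F$ takes the value $(s-2)^2\neq0$ at the trivial representation. If $s=2$, then $F=(f_{\alpha^k}-f_{\beta^l})^2\not\equiv0$ by \eqref{criterion}. The claim follows from \eqref{null}.

The space $\T^{\otimes r}$ is dense in $L^2(\mo^r)$, and Lemma \ref{frequencies} holds for it by multiplying the expansions of the factors. Given the claim, the proofs of Propositions \ref{average} and \ref{invariance} apply word for word to $\mo^r$. Every $\Gamma$-invariant function in $L^2(\mo^r)$ is thus invariant under $\Mod(\Sigma)$, hence constant by Goldman's theorem.
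\end{proof}

Finally, let $S$ be a non-empty set of essential simple closed curves. Put $\K_0=\Mod(\Sigma)$, and let $\K_{n+1}$ be the normal closure in $\K_n$ of the twists along $S$. Equivalently, $\K_{n+1}$ is generated by the twists along the curves of $\K_n\cdot S$. The next statement is proved in \cite{FM} for the sets $S$ called quadratically generating there.

\begin{proposition}
For every such $S$ and every $n\geq0$, the group $\K_n$ is ergodic on $\mo$.
\end{proposition}

\begin{proof}
We show by induction that $\K_n$ is ergodic and has no finite orbit of isotopy classes of essential simple closed curves. This holds for $n=0$; assume it for $n$. The curves of $\K_n\cdot S$ fill $\Sigma$, for otherwise the boundary of the essential subsurface which they fill would be a finite $\K_n$-invariant set of curves. So every essential simple closed curve $\alpha$ has positive geometric intersection number with some $\delta\in\K_n\cdot S$. The curves $\tau_\delta^m(\alpha)$, $m\in\Z$, are then pairwise non-isotopic (see \cite[Chapter 3]{Primer}), and the $\K_{n+1}$-orbit of $\alpha$ is infinite.

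By Lemma \ref{allpairs} and Proposition \ref{invariance}, a $\K_{n+1}$-invariant function in $L^2$ is therefore invariant under every Dehn twist which belongs to $\K_n$. These twists generate $\K_n$, so the function is constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} Y. Bouilly, \emph{On the Torelli group action on compact character varieties}, arXiv:2001.08397.

\bibitem{CM} L. Charles and J. March\'e, \emph{Multicurves and regular functions on the representation variety of a surface in $\mathrm{SU}(2)$}, Comment. Math. Helv. 87 (2012), 409--431.

\bibitem{Primer} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FM} L. Funar and J. March\'e, \emph{The first Johnson subgroups act ergodically on $\su$-character varieties}, J. Differential Geom. 95 (2013), 407--418.

\bibitem{Go1} W. M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984), 200--225.

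\bibitem{Go2} W. M. Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of Math. 146 (1997), 475--507.

\bibitem{GX1} W. M. Goldman and E. Z. Xia, \emph{Ergodicity of mapping class group actions on $\mathrm{SU}(2)$-character varieties}, in: Geometry, rigidity, and group actions, University of Chicago Press, 2011, 591--608.

\bibitem{MW} J. March\'e and M. Wolff, \emph{Transitivity of normal subgroups of the mapping class groups on character varieties}, Groups Geom. Dyn. 19 (2025), 187--193.

\bibitem{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.

\bibitem{PX} D. Pickrell and E. Z. Xia, \emph{Ergodicity of mapping class group actions on representation varieties, I. Closed surfaces}, Comment. Math. Helv. 77 (2002), 339--362.

\end{thebibliography}

\end{document}
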